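\documentclass[11pt,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.2cm]{geometry}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\leb}{\mathcal L^d}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator*{\osc}{osc}

\title{The remainder in the first order semiclassical expansion\\ of the Levy--Lieb functional}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the remainder in the zero point oscillation expansion of the Levy--Lieb
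functional. The conjectured bound $O(\eps^{3/4})$ is false in every dimension, even for
smooth densities. Under a mild tail condition we prove the bound $O(\eps^{3/5})$ for any
number of electrons on the line, and for two electrons with a radial density in dimension
$d\ge3$. This exponent is optimal. For two electrons without symmetry we obtain a power
rate in every dimension.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Density Functional Theory \cite{HK} describes the ground state of $N$ electrons through
their one-particle density $\rho$. In the formulation of Levy and Lieb \cite{Levy,Lieb},
the part of the energy that does not involve the external potential is
\[
F^\eps(\rho)=\inf\Big\{\int_{\R^{dN}}\frac\eps2|\nabla\psi|^2+V_{ee}|\psi|^2
\ :\ \psi\in H^1(\R^{dN}),\ |\psi|^2\in\Pi_N(\rho)\Big\},\qquad
V_{ee}=\sum_{i<j}\frac1{|x_i-x_j|}.
\]
Here $\rho$ is a probability density on $\R^d$, and $\Pi_N(\rho)$ is the set of
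probabilities on $\R^{dN}$ with all marginals equal to $\rho$. As in \cite{CDS}, we impose
no symmetry on $\psi$. This makes no difference in the cases treated below.
Symmetrizing $|\psi|^2$ does not raise the energy, and a symmetric $\psi$ is made
antisymmetric by the sign of the ordering permutation if $d=1$, and by a spin singlet if
$N=2$.

The limit $\eps\to0$ is the regime of strictly correlated electrons \cite{S,SGS}. It is
proved in \cite{CFK,BDP,Lewin,CFK2} that $F^\eps(\rho)$ converges to the optimal transport
cost
\[
F_{OT}(\rho)=\min_{\gamma\in\Pi_N(\rho)}\int V_{ee}\,d\gamma .
\]
Let $u$ be a Kantorovich potential \cite{BDG,BCD}, so that
$V=V_{ee}-u(x_1)-\dots-u(x_N)$ is nonnegative and vanishes on optimal plans. Gori-Giorgi,
Vignale and Seidl \cite{GVS} predicted that the next term is $\sqrt\eps F_{ZPO}(\rho)$,
where
\[
F_{ZPO}(\rho)=\inf\Big\{\frac12\int\tr\sqrt{D^2V}\,d\gamma\ :\ \gamma\text{ optimal}\Big\}
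\]
and the Hessian is the pointwise one, defined almost everywhere. When $d=1$ or $N=2$ this
quantity does not depend on the choice of $u$. We write
\[
\mathcal R_\eps(\rho)=F^\eps(\rho)-F_{OT}(\rho)-\sqrt\eps\,F_{ZPO}(\rho).
\]
The conjecture, as stated by Colombo, Di Marino and Stra \cite{CDS}, is that
\begin{equation}\label{conj}
\mathcal R_\eps(\rho)=O(\eps^{3/4}).
\end{equation}
The formal computation in \cite[Eq.~(77)]{GVS} even gives $O(\eps)$.

Lewin \cite{Lewin} showed that the correction to $F_{OT}$ is $O(\sqrt\eps)$. The closest
work to ours is \cite{CDS}. It proves $\liminf\mathcal R_\eps/\sqrt\eps\ge0$ when $V$ is
$C^2$ near its zero set. It also proves $\mathcal R_\eps=o(\sqrt\eps)$ for $d=1$, $N=2$ and
positive $C^1$ densities with bounded $u''$, a condition that requires heavy tails. No
rate is given there.

Our subject is the size of $\mathcal R_\eps$. We assume that $\sqrt\rho\in H^1(\R^d)$ and
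\begin{equation}\label{hyp}
\int_{\R^d}(1+|x|)^p\,|\nabla\sqrt\rho|^2\,dx<\infty\qquad\text{for some }p>2 .
\end{equation}
By Hardy's inequality, this implies $\int|x|^{p-2}\rho<\infty$. The condition allows
compact support, regular tails of power type, and the densities of wave functions that
decay exponentially together with their gradient. Nothing is assumed on the zero set of
$\rho$ or on the regularity of $V$.

\begin{theorem}\label{main}
Let $\rho$ satisfy \eqref{hyp} and let $\eps>0$ be small.
\begin{itemize}
\item[(i)] If $d=1$ and $N\ge2$, or if $N=2$, $d\ge3$ and $\rho$ is radial, then
$|\mathcal R_\eps(\rho)|\le C\eps^{3/5}$.
\item[(ii)] If $N=2$ and $d\ge2$, there is $\kappa>0$ such that
$|\mathcal R_\eps(\rho)|\le C\eps^{1/2+\kappa}$.
\end{itemize}
\end{theorem}

The exponent in (i) is smaller than the one in \eqref{conj}. The next theorem shows that
it is the correct one, and that smoothness of $\rho$ does not restore \eqref{conj}.

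\begin{theorem}\label{counter}
Let $d=1$ and $N\ge2$, or $d\ge2$ and $N=2$. Let $\vartheta(\eps)>0$ tend to $0$ as
$\eps\to0$. There are compactly supported radial probability densities $\rho$ and
$\rho^*$, with $\sqrt\rho\in H^1$ and $\sqrt{\rho^*}\in C^\infty$, such that
\[
\limsup_{\eps\to0}\frac{|\mathcal R_\eps(\rho)|}{\vartheta(\eps)\,\eps^{3/5}}=\infty,
\qquad
\limsup_{\eps\to0}\frac{|\mathcal R_\eps(\rho^*)|}{\vartheta(\eps)\,\eps^{2/3}}=\infty .
\]
\end{theorem}

Part (ii) of Theorem~\ref{main} rests on a quantitative form of Alexandrov's theorem for
the semiconcave potential $u$ fixed in Section~\ref{sec:reg}. We write $D^2u$ for the
Hessian measure and $D^2u(x)$ for its density.

\begin{theorem}\label{reg}
Let $N=2$, $d\ge2$, $\sqrt\rho\in H^1$ and $\int|x|^s\rho<\infty$ for some $s>0$. There is
$\kappa\in(0,1]$ such that, for all small $r$, the set
\[
A_r=\big\{x:\ |D^2u-D^2u(x)\leb|(B_r(x))\le r^{d+\kappa}\big\}
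\]
satisfies $\rho(A_r)\ge1-r^\kappa$.
\end{theorem}

These weaker assumptions on $\rho$ also suffice for Theorem~\ref{main}(ii).

\paragraph{Regularized transport and regularity of potentials.}
The functional $F^\eps$ is a transport problem penalized by the Fisher information.
Expansions for entropic and power penalizations are found in \cite{CT,CGN,NPPT}. For the
Coulomb cost, Friesecke and Ried \cite{FR} prove smoothness of the optimal map off a null
set when the density is positive and H\"older continuous. A rate requires a quantitative
statement such as Theorem~\ref{reg}. Its proof exploits the strict concavity of the
determinant. This idea was used for the Monge--Amp\`ere equation by De Philippis and
Figalli \cite{DF}, and by Kolesnikov and Tikhonov \cite{KT}.

\paragraph{Why the formal expansion fails.}
The zero point frequencies are unbounded where one electron crosses a region of low
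density and another does not; see \cite{GSGG} for a discussion in one dimension. Such a
region contributes a term like $\int\sqrt\rho$ to $F_{ZPO}$, which is strictly concave in
$\rho$. On the other hand $F^\eps$ is convex in $\rho$. Along a fine oscillation of the
density the convexity of $F_{OT}$ is too weak to make up the difference, so the remainder
must do it.

\paragraph{Open problems.}
For two electrons in $d\ge2$ without symmetry, we only locate the best exponent in
$(1/2,3/5]$. We do not treat $N\ge3$ in dimension $d\ge2$. We also do not know whether the
weight in \eqref{hyp} can be removed.

\paragraph{Plan of the paper.}
Section~\ref{sec:smooth} turns a discontinuous plan into a wave function with the same
marginals. In Section~\ref{sec:one} we cut the one dimensional optimal plan into
$O(\eps^{-1/10})$ cells. We freeze the Hessian in each cell, as in \cite{CDS}, and we keep
the marginals exact by reflecting a Gaussian at the walls. Section~\ref{sec:rad} reduces
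radial densities to the line. Section~\ref{sec:reg} proves Theorem~\ref{reg}, which is
applied in Section~\ref{sec:two}. Section~\ref{sec:proof} concludes and constructs the
examples.

\section{Smoothing of plans with prescribed marginals}\label{sec:smooth}

We set $h=\sqrt\eps$, which is always small. Constants $c,C>0$ may depend on
$\rho,p,N,d$, but not on $h$. The Fisher information
$I(\mu)=\int|\nabla\mu|^2/\mu=4\int|\nabla\sqrt\mu|^2$ is convex, subadditive and lower
semicontinuous. Replacing $\psi$ by $|\psi|$, we have
\[
F^\eps(\rho)-F_{OT}(\rho)=\inf_{\mu\in\Pi_N(\rho)}E_h(\mu),\qquad
E_h(\mu)=\frac{h^2}8I(\mu)+\int V\,d\mu .
\]
In particular $F^\eps$ is convex in $\rho$. For a bounded Lipschitz vector field $X$,
expanding $|h\nabla\sqrt\mu+X\sqrt\mu|^2\ge0$ gives
\begin{equation}\label{field}
E_h(\mu)\ge\int\Big(V+\frac h2\dive X-\frac12|X|^2\Big)d\mu .
\end{equation}
For a symmetric matrix $H\ge0$ put $g_H(\xi)=\exp(-\xi\cdot\sqrt H\xi/h)$. If $\xi$ has
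density proportional to $g_H$ on any complement of $\ker H$, then
\begin{equation}\label{gauss}
\frac12\E[\xi\cdot H\xi]=\frac{h^2}8\,\E|\nabla\log g_H|^2=\frac h4\tr\sqrt H .
\end{equation}

Fix a radial probability density $k=\varphi^4$ on $\R^d$, with
$\varphi\in C_c^\infty(B_1)$ positive on $\overline B_{1/2}$. Let
$k_\sigma=\sigma^{-d}k(\cdot/\sigma)$ and $K_\sigma=k_\sigma^{\otimes N}$. The next lemma
uses the construction of Bindini and De Pascale \cite{BDP,B}. Its potential estimate is
essentially Lewin's \cite{Lewin}. We need the kinetic term with constant one in front of
$I(\mu*K_\sigma)$.

\begin{lemma}\label{smooth}
Let $I(\rho)<\infty$, and let $\mu\in\Pi_N(\rho)$ be concentrated on
$\{\min_{i<j}|x_i-x_j|\ge\alpha\}$. For $0<\sigma\le\alpha/8$,
\[
F^\eps(\rho)-F_{OT}(\rho)\le\int V\,d\mu+\frac{h^2}8I(\mu*K_\sigma)+C_\alpha(\sigma^2+h^2).
\]
\end{lemma}

\begin{proof}
Let $x$ have law $\mu$, and let $z=x+\sigma\xi$ with $\xi$ independent of law $K_1$. Put
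$\rho_\sigma=\rho*k_\sigma$. Given $(x,z)$, choose $x_1',\dots,x_N'$ independently, with
densities $\rho(x_i')k_\sigma(z_i-x_i')/\rho_\sigma(z_i)$. The law $\mu'$ of $x'$ lies in
$\Pi_N(\rho)$, and $|x_i'-x_i|\le2\sigma$.

We have $\E[z-x\mid x]=0$ and $\E[x_i'-z_i\mid x,z]=b(z_i)$, where
\[
\int|b|\rho_\sigma=\sigma\int\Big|\int\xi\,k(\xi)\big(\rho(z-\sigma\xi)-\rho(z)\big)d\xi\Big|dz
\le\sigma^2\|\nabla\rho\|_1 .
\]
A Taylor expansion of $V_{ee}$ at $x$ therefore gives
$\int V_{ee}\,d(\mu'-\mu)\le C_\alpha\sigma^2$. As the marginals agree, the same holds
for $V$.

Next, $\mu'=\rho^{\otimes N}(K_\sigma*g)$ with $g=(\mu*K_\sigma)/\rho_\sigma^{\otimes N}$.
Let $s=\nabla\log\rho$ and $s_\sigma=\nabla\log\rho_\sigma$. Differentiating $g$ under the
convolution and using Cauchy--Schwarz, we get
\[
I(\mu')\le\sum_i\E\big|s(x_i')-s_\sigma(z_i)+\nabla_i\log(\mu*K_\sigma)(z)\big|^2 .
\]
To justify this, replace $\rho_\sigma$ by $\rho_\sigma+\delta$ in $g$ and let $\delta\to0$
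by lower semicontinuity. Since $\E[s(x_i')\mid z]=s_\sigma(z_i)$, the right-hand side is at
most $NI(\rho)+I(\mu*K_\sigma)$.
\end{proof}

The following estimates are proved in the Appendix.

\begin{lemma}\label{fisher}
Let $\mu$ be a finite positive measure on $\R^{dN}$.
\begin{itemize}
\item[(a)] $I(\mu*K_\sigma)\le C\sigma^{-2}\mu(\R^{dN})$.
\item[(b)] If $\mu$ is concentrated on an open box $B$ and $\sqrt\mu\in H^1(B)$, then
\[
I(\mu*K_\sigma)\le\int_B\frac{|\nabla\mu|^2}\mu+C\sigma^{-2}\mu\{\dist(\cdot,\partial B)\le C\sigma\}.
\]
\item[(c)] Let $\mu$ be a probability, $\mu'\ge0$ and $\delta\le1$. Suppose that
$|\int f\,d(\mu-\mu')|\le\delta$ whenever $|f|\le1$ and $|\nabla f|\le1/\sigma$. Then
$I(\mu*K_\sigma)\le I(\mu')+C\sigma^{-2}\sqrt\delta$.
\end{itemize}
\end{lemma}

\section{The remainder in one dimension}\label{sec:one}

\subsection{Optimal plan, potential and Hessian}

Here $d=1$, so $\rho$ is bounded and continuous. Write $\jb x=1+|x|$ and $w(r)=1/r$. Let
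$\Phi$ be the distribution function of $\rho$. An interval of mass at least $1/(2N)$ has
length bounded below and meets a fixed compact set. Hence
\begin{equation}\label{sep}
\Phi(b)-\Phi(a)\ge\tfrac1{2N}\quad\Longrightarrow\quad b-a\ge c(\jb a+\jb b).
\end{equation}
Let $Q$ be the quantile function on $(0,1)$, extended with period $1$. For $i\in\Z$ put
$Q_i(t)=Q(t+i/N)$ and $\rho_i=\rho\circ Q_i$. The points $t$ where all $\rho_i(t)$ are
positive form an open set of full measure. There $Q_i'=1/\rho_i$.

Let $\gamma$ be the law of $\mathbf Q(t)=(Q_1(t),\dots,Q_N(t))$ for $t$ uniform in
$(0,1)$. By \cite{CDD}, $\gamma$ is optimal and its symmetrization is the only symmetric
optimal plan. So $F_{ZPO}$ may be computed on $\gamma$.

We obtain an explicit potential by decomposing $w$ over intervals as in \cite{HS} and
counting particles, in the spirit of \cite{Hub}. For $a<b$, let $n=n_{ab}$ be the number of
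$x_i$ in $(a,b)$, and let $m=m_{ab}=\lfloor N(\Phi(b)-\Phi(a))\rfloor$. Then
$V_{ee}=\iint_{a<b}w''(b-a)\,n(n-1)/2\,da\,db$. Define
\[
u(x)=\iint_{a<b}w''(b-a)\,m\Big(\mathbf 1_{a<x<b}-\frac{m+1}{2N}\Big)da\,db .
\]
This function is bounded and Lipschitz by \eqref{sep}, and
\begin{equation}\label{V1}
V=\iint_{a<b}w''(b-a)\,\Psi(n-m)\,da\,db,\qquad \Psi(z)=\frac{z(z-1)}2\ge0\ \text{ on }\Z .
\end{equation}
At $\mathbf Q(t)$ we have $n\in\{m,m+1\}$ for almost all $(a,b)$, so $V(\mathbf Q(t))=0$.
Thus $u$ is a Kantorovich potential.

For almost every $t$, any such potential satisfies
$u'(Q_i(t))=\partial_iV_{ee}(\mathbf Q(t))$. Differentiating in $t$ shows that
$H(t)=D^2V(\mathbf Q(t))$ annihilates the vector $(1/\rho_i(t))_i$. Its off-diagonal
entries are $-w''(|Q_i-Q_j|)$. Therefore
\begin{equation}\label{H1}
\xi\cdot H(t)\xi=\sum_{i<j}c_{ij}(t,t)\big(\rho_i(t)\xi_i-\rho_j(t)\xi_j\big)^2,\qquad
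c_{ij}(s,s')=\frac{w''(|Q_i(s)-Q_j(s')|)}{\rho_i(s)\rho_j(s')} .
\end{equation}
With $\omega=\tr\sqrt H$ we have $2F_{ZPO}=\int_0^1\omega\,dt$. By \eqref{sep},
$\omega^2\le N\tr H\le C\sum_j\jb{Q_j}^{-3}/\rho_j$. Hence $\omega\in L^2(0,1)$.

\subsection{Choice of the cells}

Set
\[
\eta=h^{1/5},\qquad\sigma=h^{3/5},\qquad
\nu=\big(\jb x^{-p/2}+\jb x^p|(\sqrt\rho)'|^2+\jb x^{p-2}\rho\big)dx .
\]
The measure $\nu$ is finite. Choose $O(1/\eta)$ points $a_l$ that divide $\R$ into
intervals of $\nu$-measure at most $\eta$. Remove from $\R$ the \emph{nodes} $\Z/N$ and
$\Phi(a_l)+\Z/N$. The remaining open intervals $J$ are the \emph{cells}.

The interval $U_i(J)=\{x:\Phi(x)\in J+i/N\bmod1\}$ contains no $a_l$. So
$|J|\le\nu(U_i(J))\le\eta$. Define
\[
\theta_J=\sum_{i=1}^N\Big(\osc_{U_i(J)}\log\rho+\int_{U_i(J)}\frac{dx}{\jb x}\Big)\in[0,\infty].
\]
We call $J$ \emph{good} if $\theta_J\le1$, and \emph{bad} otherwise.

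\begin{lemma}\label{cells}
$\sum_{J\subset(0,1)}|J|\min(1,\theta_J)^2\le C\eta^2$.
\end{lemma}

\begin{proof}
Let $U=U_i(J)$, $R=\inf_U\jb x$, $a=\int_Udx/\jb x$ and $b=\osc_U\log\rho$. For fixed $i$
these intervals are disjoint, so it suffices to show $|J|\min(1,a+b)^2\le C\eta^2\nu(U)$.

There is an interval $U'\subset U$ with $\int_{U'}dx/\jb x=\min(1,a)$ on which
$\jb x\le eR$. Since $\nu(U')\le\eta$, we get $\min(1,a)\le CR^{p/2-1}\eta$. Thus
$|J|\min(1,a)^2\le C\eta^2\int_U\jb x^{p-2}\rho$. This settles the case $a\ge1$.

If $a<1$, then $\jb x\le eR$ on $U$ and $|U|\le CR^{p/2}\eta$. Moreover
$|J|\le|U|\sup_U\rho$ and $\osc_U\sqrt\rho\ge c\min(1,b)\sup_U\sqrt\rho$. Hence
\[
|J|\min(1,b)^2\le C|U|\big(\osc_U\sqrt\rho\big)^2\le C|U|^2\int_U|(\sqrt\rho)'|^2
\le C\eta^2\nu(U).\qedhere
\]
\end{proof}

In each good cell fix a point $t_J$, with $t_{J+1/N}=t_J+1/N$. Put $H_J=H(t_J)$,
$\omega_J=\omega(t_J)$ and
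\[
q_J(\tau)=\frac12\sum_{i<j}c_{ij}(t_J,t_J)(\tau_i-\tau_j)^2 .
\]
For $s,s'\in J$, the numbers $\rho_i(s)$ and $c_{ij}(s,s')$ differ from their values at
$t_J$ by factors $e^{O(\theta_J)}$, by \eqref{sep}. The same is true of $\omega(s)$. Indeed,
\eqref{H1} reads $H=DAD$ with $D=\operatorname{diag}(\rho_i)$ and $A$ monotone in the
$c_{ij}$, and $\omega$ is the trace norm of $A^{1/2}D$.

From now on, $\sum'$ runs over the good cells in $(0,1)$. Lemma~\ref{cells} and
Cauchy--Schwarz give, for any fixed real constant $C_1$,
\begin{equation}\label{sums}
\sum_{J\subset(0,1)\text{ bad}}|J|\le C\eta^2,\qquad
{\sum}'|J|\omega_J^2\le C,\qquad
{\sum}'e^{C_1\theta_J}|J|\omega_J=2F_{ZPO}+O(\eta).
\end{equation}

\begin{lemma}\label{pot}
Denote by $[\,\cdot\,]_J$ the projection of $\R$ onto $\overline J$.
\begin{itemize}
\item[(a)] If $x_1<\dots<x_N$ and $t_i=\Phi(x_i)-i/N$, then
$V(x)\ge\sum_Je^{-C\theta_J}q_J([t_1]_J,\dots,[t_N]_J)$. The sum runs over all good cells
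in $\R$.
\item[(b)] If $x_i=Q_i(t_i)$ and all $t_i$ lie in one good cell $J$, then
$V(x)\le e^{C\theta_J}q_J(t)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Extend $y_i=\Phi(x_i)$ to $i\in\Z$ by $y_{i+N}=y_i+1$, and put $t_i=y_i-i/N$. Fix a
good cell $J\subset(-1/N,0)$ and $1\le\alpha<\beta\le N$, and let $l=\beta-\alpha$. In
\eqref{V1} consider $a=Q_\alpha(s)$ and $b=Q_\beta(s')$ with $s,s'\in J$. Then
$w''(b-a)\,da\,db=c_{\alpha\beta}(s,s')\,ds\,ds'$. Different triples $(J,\alpha,\beta)$ give
disjoint sets of pairs $(a,b)$.

For $i\in\Z$, let $\Delta_i$ be the set of $(s,s')\in J^2$ such that
\[
y_{i+l}-\tfrac\beta N<s'<s<y_i-\tfrac\alpha N\qquad\text{or}\qquad
y_i-\tfrac\alpha N<s<s'<y_{i+l}-\tfrac\beta N .
\]
If $s'<s$, then $m=l-1$, and $(s,s')\in\Delta_i$ means that $y_i$ and $y_{i+l}$ both lie
in $(\Phi(a),\Phi(b))$. This happens for $(n-m-1)_+$ indices. If $s<s'$, then $m=l$, and
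the condition is $y_i<\Phi(a)<\Phi(b)<y_{i+l}$. This happens for $(m-n)_+$ indices. In both
cases $\sum_i\mathbf 1_{\Delta_i}\le\Psi(n-m)$ almost everywhere.

Let $J'=J-(i-\alpha)/N$. The triangle $\Delta_i$ has area
$\frac12([t_i]_{J'}-[t_{i+l}]_{J'})^2$, and
$c_{\alpha\beta}(t_J,t_J)=c_{i,i+l}(t_{J'},t_{J'})$. As $J,\alpha,\beta,i$ vary, every good
cell $J'$ occurs once with every pair of distinct indices modulo $N$. This proves (a).

(b) As a function of $t\in J^N$, $V$ has mixed derivatives $-c_{ij}(t_i,t_j)$. It vanishes
with its gradient on the diagonal. These properties determine it, so
$V=\sum_{i<j}\int_{t_j}^{t_i}\int_{t_j}^sc_{ij}(s,s')\,ds'\,ds$.
\end{proof}

\subsection{Lower bound}

\begin{proposition}\label{low1}
$\mathcal R_\eps(\rho)\ge-Ch^{6/5}$.
\end{proposition}

\begin{proof}
Let $\mu\in\Pi_N(\rho)$ have finite energy. Since $\int V_{ee}\,d\mu<\infty$, the trace of
$\sqrt\mu$ on each hyperplane $\{x_i=x_j\}$ is zero. So \eqref{field} holds for fields that
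are Lipschitz in each ordered sector. We define $X$ on $\{x_1<\dots<x_N\}$ and extend it by
relabelling.

Let $t_i=\Phi(x_i)-i/N$. For a good cell $J$ put
\[
Y^J=e^{-C\theta_J}\sqrt{H_J}\,\Big(\frac{[t_j]_J}{\rho_j(t_J)}\Big)_{j=1}^N,\qquad
\chi_J(t)=\sin\min\Big\{\frac\pi2,\frac{\dist(t,\R\setminus J)}\sigma\Big\}.
\]
By \eqref{H1} and Lemma~\ref{pot}(a), $V\ge\frac12\sum_J|Y^J|^2$. Set
$X_i=\chi_J(t_i)Y_i^J$ if $t_i$ lies in a good cell $J$, and $X_i=0$ otherwise.

Let $\mathcal N$ be the $2\sigma$-neighbourhood of the nodes. Then
$|\mathcal N\cap(0,1)|\le C\sigma/\eta=C\eta^2$. For $t_i\in J$,
\begin{align*}
\tfrac12(Y_i^J)^2+\tfrac h2\partial_iX_i-\tfrac12X_i^2
&=\tfrac h2\chi_J\,\partial_iY^J_i+\tfrac12(1-\chi_J^2)(Y_i^J)^2+\tfrac h2\rho(x_i)\chi_J'Y_i^J\\
&\ge\tfrac h2e^{-C\theta_J}\chi_J(t_i)(\sqrt{H_J})_{ii}-Ch^2\sigma^{-2}\mathbf 1_{\mathcal N}(t_i).
\end{align*}
Here we completed the square, using
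$(\chi_J')^2\le\sigma^{-2}(1-\chi_J^2)\mathbf 1_{\mathcal N}$.

Translating $J$ by $1/N$ relabels $H_J$ cyclically. So the last line is a function of
$\Phi(x_i)$ alone, the same for every $i$. Its sum over $i$ is therefore integrated exactly
by the marginal constraint, and we obtain
\[
E_h(\mu)\ge\frac h2{\sum}'e^{-C\theta_J}\omega_J|J\setminus\mathcal N|-Ch^2\eta^2\sigma^{-2}
\ge hF_{ZPO}-Ch\eta-Ch^2\eta^2\sigma^{-2}.
\]
The last step uses \eqref{sums} and Cauchy--Schwarz. Both errors equal $Ch^{6/5}$.
\end{proof}

\subsection{Construction of the recovery sequence}

\begin{proposition}\label{up1}
$\mathcal R_\eps(\rho)\le Ch^{6/5}$.
\end{proposition}

\begin{proof}
Let $J\subset(0,1)$ be a good cell. Let $\phi:\R\to\overline J$ be the folding map, which
is the identity on $J$ and is even about both endpoints. Put
$g(\tau)=g_{H_J}((\tau_i/\rho_i(t_J))_i)$. This function is invariant under translation
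along $\mathbf 1=(1,\dots,1)$.

Let $\tau=\zeta+s\mathbf 1$. Here $\zeta$ has density proportional to $g$ on
$\mathbf 1^\perp$, and $s$ is independent and uniform on $(0,2|J|)$. Then each
$t_i=\phi(\tau_i)$ is uniform on $J$, and $|t_i-t_j|\le|\tau_i-\tau_j|$. The density $f$ of
$t$ on $J^N$ is a sum of reflected and translated copies of a multiple of $g$. By
Cauchy--Schwarz and \eqref{gauss},
\begin{equation}\label{cellenergy}
\E\,q_J(t)\le\frac{h\omega_J}4,\qquad
\sum_i\rho_i(t_J)^2\int_{J^N}\frac{(\partial_if)^2}f\le\frac{2\omega_J}h .
\end{equation}

Let $\mu_J$ be $|J|$ times the law of $(Q_i(t_i))_i$. It has density
$|J|f(t)\prod_i\rho(x_i)$ on the box $B_J=\prod_iU_i(J)$. Let $\mu$ be the sum of the
$\mu_J$ and of the part of $\gamma$ that comes from bad cells. Then $\mu\in\Pi_N(\rho)$, and
$\mu$ stays away from the diagonals by \eqref{sep}. Lemma~\ref{pot}(b), \eqref{cellenergy}
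and \eqref{sums} give
\[
\int V\,d\mu\le\frac h2F_{ZPO}+Ch\eta .
\]

Inside $B_J$ we have $\partial_i\log\mu_J=\rho(x_i)\partial_i\log f+(\log\rho)'(x_i)$. The
triangle inequality in $L^2$ yields
\[
{\sum}'\int_{B_J}\frac{|\nabla\mu_J|^2}{\mu_J}
\le\bigg(\Big(\frac{4F_{ZPO}+C\eta}h\Big)^{1/2}+(NI(\rho))^{1/2}\bigg)^2 .
\]
The marginals of $\mu_J$ are bounded by $\rho$. So $\mu_J$ gives mass at most $C\sigma$ to
the $C\sigma$-neighbourhood of $\partial B_J$. There are $O(1/\eta)$ cells, and the bad ones
have total mass $O(\eta^2)$. By subadditivity and Lemma~\ref{fisher}(a),(b),
\[
\frac{h^2}8I(\mu*K_\sigma)\le\frac h2F_{ZPO}+C\big(h\eta+h^{3/2}+h^2\eta^2\sigma^{-2}\big).
\]
Lemma~\ref{smooth} concludes the proof, since $\sigma^2=h^{6/5}$.
\end{proof}

\section{Reduction of radial densities to one dimension}\label{sec:rad}

Let $N=2$, $d\ge2$, and let $\rho$ be radial. Define the even probability density
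$\tilde\rho(r)=\frac12|S^{d-1}||r|^{d-1}\rho(|r|)$ on $\R$, and suppose
$\sqrt{\tilde\rho}\in H^1$. Let $\tilde u$, $\tilde V$, $Q_1$, $Q_2$ be the objects of
Section~\ref{sec:one} for $\tilde\rho$. The function $\tilde u$ is even. The law
$\bar\gamma$ of $(|Q_1|,|Q_2|)$ is the decreasing coupling of $2\tilde\rho|_{(0,\infty)}$
with itself.

Write $x=r_1e_1$ and $y=r_2e_2$ with $|e_i|=1$, and put
\[
v=1+e_1\cdot e_2,\quad K=\frac{r_1r_2}{(r_1+r_2)^3},\quad m=r_1^{-2}+r_2^{-2},\quad
\Theta=\frac{d-1}2\sqrt{mK}.
\]
With $u(x)=\tilde u(|x|)$ we have $V=\tilde V(r_1,-r_2)+A$, where
$A=|x-y|^{-1}-(r_1+r_2)^{-1}$. Since $|x-y|^2=(r_1+r_2)^2-2r_1r_2v$,
\begin{equation}\label{ang}
0\le A-Kv\le CKv^2(2-v)^{-1/2}.
\end{equation}
So $V\ge0$, and $V$ vanishes on the plan with $e_2=-e_1$ and radii distributed by
$\bar\gamma$. This is the unique optimal plan \cite{CFK}. On it, $D^2V$ is the direct sum of
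$D^2\tilde V$ and of $d-1$ blocks of rank one with eigenvalue $mK$. Thus
\begin{equation}\label{rad}
F_{OT}(\rho)=F_{OT}(\tilde\rho),\qquad F_{ZPO}(\rho)=F_{ZPO}(\tilde\rho)+\int\Theta\,d\bar\gamma .
\end{equation}

\begin{proposition}\label{radial}
If $d\ge3$ and $\rho$ is radial and satisfies \eqref{hyp}, then
$|\mathcal R_\eps(\rho)|\le Ch^{6/5}$.
\end{proposition}

\begin{proof}
Hardy's inequality gives $\int\rho/|x|^2<\infty$. Hence $\tilde\rho$ satisfies \eqref{hyp}
and $\tilde\rho(0)=0$. Below, $\bar\mu$ ranges over plans on $(0,\infty)^2$ with both
marginals equal to $2\tilde\rho$. For all of them $\int m\,d\bar\mu\le C$. Put
\[
W(\bar\mu)=\int\frac{d(\bar\mu-\bar\gamma)}{r_1+r_2}\ge0,\qquad
\bar E(\bar\mu)=\frac{h^2}8I(\bar\mu)+W(\bar\mu).
\]
Taking absolute values of the coordinates does not increase the energy of a plan on $\R^2$.
Conversely, $\sqrt{\bar\mu}$ has zero trace on the axes, so $\bar\mu/2$ can be placed on
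each of the two quadrants $\{x_1x_2<0\}$. Thus, by Section~\ref{sec:one},
\begin{equation}\label{barE}
\inf\bar E=F^\eps(\tilde\rho)-F_{OT}(\tilde\rho)=hF_{ZPO}(\tilde\rho)+O(h^{6/5}).
\end{equation}

\emph{Step 1: elimination of the angles.} We claim that
\begin{equation}\label{elim}
F^\eps(\rho)-F_{OT}(\rho)=\inf_{\bar\mu}\Big\{\bar E(\bar\mu)+h\int\Theta\,d\bar\mu\Big\}+O(h^2).
\end{equation}
Including the Jacobian $(r_1r_2)^{d-1}$ in the density changes the radial part of the
Fisher information by a finite constant that depends only on $\rho$. By convexity, that
part is then at least $I(\bar\mu)$, where $\bar\mu$ is the law of the radii.

For fixed radii let $a=\sqrt{K/m}$. On each sphere $|\nabla v|^2=v(2-v)$ and
$\Delta v=(d-1)(1-v)$. Hence
\begin{equation}\label{rotor}
\Big(-\frac{h^2}2\sum_{i=1}^2r_i^{-2}\Delta_{e_i}+Kv\Big)e^{-av/h}
=\Big(h\Theta(1-v)+\frac K2v^2\Big)e^{-av/h}.
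\end{equation}
The factor on the right is at least $h\Theta-Ch^2m$. Since $e^{-av/h}>0$, the operator is
bounded below by this number. With \eqref{ang}, this gives ``$\ge$'' in \eqref{elim}.

For ``$\le$'', multiply $\bar\mu$ by the angular probability density proportional to
$e^{-bv}$, where $b=2a/h$. The resulting plan has marginals $\rho$. The density of $v$ is
proportional to $e^{-bv}(v(2-v))^{(d-3)/2}$, so $\E[v^2(2-v)^{-1/2}]\le Cb^{-2}$. By
\eqref{ang} and \eqref{rotor}, the angular energy is at most
$h\Theta+CKb^{-2}=h\Theta+Ch^2m$. The dependence of $b$ on the radii adds
$|\nabla b|^2\operatorname{Var}(v)\le Cm$ to the Fisher information. This proves
\eqref{elim}.

\emph{Step 2: stability of $\int\Theta$.} Let $\eta=h^{1/5}$. Take a cutoff $\zeta$ with
$0\le\zeta\le1$, supported in $[\eta^2,\eta^{-1}]$, equal to $1$ on
$[2\eta^2,(2\eta)^{-1}]$, and with $|\zeta'(r)|\le C/r$. Put
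$\Theta_0=\Theta\,\zeta(r_1)\zeta(r_2)$. Since
$\Theta\le C\min(r_1,r_2)^{-1/2}\max(r_1,r_2)^{-1}$, we have
\[
0\le\Theta-\Theta_0\le C\eta(1+m),\qquad
|\partial_1\partial_2\Theta_0|\le C\eta^{-4}(r_1+r_2)^{-3}.
\]
The two costs $(r_1+r_2)^{-1}\pm c\eta^4\Theta_0$ therefore have nonnegative mixed
derivative. The decreasing coupling minimizes every such cost \cite{CSS}. It follows that
\[
h\Big|\int\Theta\,d(\bar\mu-\bar\gamma)\Big|\le Ch\eta+Ch\eta^{-4}W(\bar\mu)
\le Ch\eta+C\eta\,\bar E(\bar\mu).
\]
Insert this in \eqref{elim}, and use \eqref{barE} and \eqref{rad}.
\end{proof}

\section{Modulus of continuity of the Hessian of the potential}\label{sec:reg}

In this section and the next, $N=2$, $d\ge2$, and $\rho$ is as in Theorem~\ref{reg}.

\subsection{Optimal map and nondegenerate points}

By \cite{BCD}, there is a bounded Kantorovich potential with
$u(x)=\inf_y\{V_{ee}(x,y)-u(y)\}$. Fix $\alpha>0$ such that $V\ge1$ on
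$\{|x-y|\le\alpha\}$. Those $y$ play no role in the infimum, so $u$ is Lipschitz and
semiconcave. By \cite{CFK}, the optimal plan is unique and induced by a map $T$. By symmetry,
$T\circ T=\mathrm{id}$ holds $\rho$-a.e.

For $q\in\R^d\setminus\{0\}$ define
\[
Y(q)=\frac q{|q|^{3/2}},\qquad\Gamma(q)=|q|^{3/2}\Big(3\frac{q\otimes q}{|q|^2}-\Id\Big),
\]
and set $\Gamma(0)=0$. Then $q=\nabla_xV_{ee}(x,y)$ if and only if $y=x+Y(q)$. In that case
$D^2_{xx}V_{ee}=D^2_{yy}V_{ee}=-D^2_{xy}V_{ee}=\Gamma(q)$. Also $DY=-\Gamma^{-1}$, and
$T=\mathrm{id}+Y(\nabla u)$.

The matrix measure $\mathbf P=\Gamma(\nabla u)\leb-D^2u$ is nonnegative. For its singular
part this is semiconcavity. For its density $P(x)$, it is the second order condition when
the infimum defining $u(x)$ is attained. Otherwise a minimizing sequence escapes to
infinity, and then $x$ is a maximum point of $u$.

We write $\Gamma$ for $\Gamma(\nabla u(x))$ and put $L=DT=\Gamma^{-1}P$. The change of
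variables formula \cite[Lemma 5.5.3]{AGS} gives, $\rho$-a.e.,
\begin{equation}\label{MA}
\rho(Tx)\det P(x)=\rho(x)|\det\Gamma|.
\end{equation}
From $T\circ T=\mathrm{id}$ we get $P(Tx)=\Gamma P(x)^{-1}\Gamma$. So $H(x)=D^2V(x,Tx)$ is
given by
\begin{equation}\label{H2}
(\xi,\zeta)\cdot H(\xi,\zeta)=(\xi-L^{-1}\zeta)\cdot P\,(\xi-L^{-1}\zeta).
\end{equation}
With $\omega=\tr\sqrt H$ we have $2F_{ZPO}=\int\omega\rho$. Moreover $\omega\in L^2(\rho)$.
Indeed, mollifying $\rho$ and integrating by parts,
\[
\int\rho\tr H=2\int\rho\tr P\le C(1+\|\nabla\rho\|_1).
\]

Let $\mathcal Mf(x)=\sup_{s\le1}s^{-d}|f|(B_s(x))$. Discard a $T$-invariant $\rho$-null
set, so that the almost everywhere statements above hold and all remaining points are
Lebesgue points. For large $\lambda$, let $G_\lambda$ be the set of $x$ such that
\[
|z|+\rho(z)+\rho(z)^{-1}+\mathcal M(D^2u)(z)+\mathcal M(\nabla\rho)(z)\le\lambda
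\qquad\text{for }z=x\text{ and }z=Tx .
\]
We have $|D^2u|(B_R)\le CR^d$ for $R\ge1$, and $\rho\in W^{1,1}\subset L^{d/(d-1)}$. Apply
the weak maximal inequality in $B_R$ with $R=\lambda^{1/(2d)}$, and the moment bound
outside. This gives $a\in(0,1)$ such that
\begin{equation}\label{Gmass}
\rho(G_\lambda^c)\le C\lambda^{-a}.
\end{equation}

If $D^2f\le A\,\Id$ on $B_s(z)$ with $A\ge0$, then for every vector $q$
\begin{equation}\label{semi}
|\nabla f(z)-q|\le Cs^{-d}\int_{B_s(z)}|\nabla f-q|+CAs .
\end{equation}
This is the interior gradient estimate for concave functions \cite[Section 6.3]{EG},
combined with the Poincar\'e inequality.

Let $x\in G_\lambda$. By \eqref{semi} and the Poincar\'e inequality, for $s\le1$ and every
point $z$ where $u$ is differentiable,
\begin{equation}\label{lip}
|\nabla u(z)-\nabla u(x)|\le C\lambda|z-x|,\qquad
s^{-d}\int_{B_s(x)}|\rho-\rho(x)|\le C\lambda s .
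\end{equation}
Also $|\nabla u(x)|=|x-Tx|^{-2}\ge(2\lambda)^{-2}$. Together with \eqref{MA}, this shows that
$\Gamma^{\pm1}$ and $P^{\pm1}$ are bounded by $\lambda^C$ on $G_\lambda$. It also shows that
$T=T^{-1}$, $\rho$ and $\det P$ are $\lambda^C$-Lipschitz on $G_\lambda$.

\subsection{Proof of Theorem~\ref{reg}}

Take $\lambda=r^{-b}$ and $G=G_\lambda$. We choose $b>0$ so small that the finitely many
powers $\lambda^C$ below are at most $r^{-1/8}$. A quantity is called \emph{small} if it is
$O(r^{\kappa})$ for some $\kappa>0$, uniformly in the points considered.

\emph{Step 1: an injective approximation of $T$.} Tile $\R^d$ by cubes of side $r^{1/4}$,
and let $\hat x$ be the centre of the cube containing $x$. Let $G'$ consist of the points
of $G$ at distance at least $r^{1/2}$ from the faces. Then $\rho(G'^c)$ is small. Define
\[
q_r(x)=\nabla u*k_r(x)-r^{1/2}(x-\hat x),\qquad S(x)=x+Y(q_r(x)),\qquad
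\bar P=\Gamma(q_r)-Dq_r .
\]
Then $DS=\Gamma(q_r)^{-1}\bar P$. By \eqref{lip}, $|S-T|\le\lambda^Cr^{3/4}$ on $G$.
Moreover, at points $z$ within distance $\lambda^Cr^{3/4}$ of $G'$,
\begin{equation}\label{barP}
\bar P(z)=\mathbf P*k_r(z)+r^{1/2}\Id+O(\lambda^Cr^{3/4})
\ge\mathbf P*k_r(z)+\tfrac12r^{1/2}\Id .
\end{equation}

Suppose that $x,x'\in G'$ and $S(x)=S(x')=y$. Since $T^{-1}$ is $\lambda^C$-Lipschitz on
$G$, we get $|x-x'|\le\lambda^Cr^{3/4}$. So $x$ and $x'$ lie in the same cube. Both are
critical points of
\[
z\mapsto V_{ee}(z,y)-u*k_r(z)+\tfrac12r^{1/2}|z-\hat x|^2 .
\]
On the segment $[x,x']$, the Hessian of this function is $\bar P+O(\lambda^Cr^{3/4})$,
which is positive definite. Hence $x=x'$, and $S$ is injective on $G'$.

With $s=r^{1/2}$, the area formula gives $\int_{G'}(\rho*k_s)(S)\,|\det DS|\le1$. By
\eqref{lip} at $Tx$, the ratio $(\rho*k_s)(Sx)/\rho(Tx)$ differs from $1$ by a small
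quantity. So does $\det\Gamma(q_r)/\det\Gamma(\nabla u)$. Using \eqref{MA}, we obtain
\begin{equation}\label{area}
\int_{G'}j\,\rho\le1+\text{small},\qquad j(x)=\frac{\det\bar P(x)}{\det P(x)} .
\end{equation}

\emph{Step 2: concavity of the determinant.} Fix $x\in G'$. Decompose
$\bar P(x)^{-1/2}\,\mathbf P\,\bar P(x)^{-1/2}=A\leb+A^s$ into its absolutely continuous
and singular parts. Write $k(z)$ for $k_r(x-z)$, and let $g(x)=\int_Gk$. The function
$W(A)=\tr A-d-\log\det A$ is nonnegative. Define
\[
\mathcal D(x)=\int_GW(A)\,k+\int_{G^c}\tr A\;k+\int k\,d\tr A^s\ge0 .
\]
By \eqref{barP}, $\int\tr A\;k+\int k\,d\tr A^s\le d$. For $z\in G\cap B_r(x)$, the
Lipschitz bound on $\det P$ gives $\log\det A(z)=-\log j(x)+\text{small}$. Since
$g\log j\le g(j-1)\le j-g$, we find
\[
\mathcal D\le d(1-g)+g\log j+\text{small}\le(j-1)+(d+1)(1-g)+\text{small}.
\]
Furthermore
\[
\int(1-g)\rho=\int_{G^c}\rho*k_r\le\rho(G^c)+r\|\nabla\rho\|_1 .
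\]
With \eqref{area}, this shows that $\int_{G'}(\mathcal D+1-g)\rho$ is small. So
$\mathcal D+1-g$ is small outside a set of small $\rho$-measure.

Now $|A-\Id|\le C(W(A)+W(A)^{1/2})$. At those points, therefore,
\[
r^{-d}\,|\mathbf P-\bar P(x)\leb|(B_{r/2}(x))\le Cr^{\kappa_0}|\bar P(x)|
\qquad\text{for some }\kappa_0>0.
\]
We have $|\bar P(x)|\le C(1+\mathcal M(D^2u)(x))$. By \eqref{Gmass}, this is at most
$r^{-\kappa_0/2}$ outside a further set of small measure. The oscillation of
$\Gamma(\nabla u)$ on $B_r(x)$ is small by \eqref{lip}. We conclude that there are
$\kappa_1>0$, a set $A'$ with $\rho(A'^c)$ small, and matrices $N_x$ such that
\[
|D^2u-N_x\leb|(B_{r/2}(x))\le r^{d+\kappa_1}\qquad\text{for }x\in A'.
\]

\emph{Step 3: identification of the matrix.} Let $R=r^{-\kappa_1/(4d)}$. Cover
$A'\cap B_R$ by $O((R/r)^d)$ balls $B_{r/4}(x_l)$ with $x_l\in A'$. From each ball remove the
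points $z$ where $|D^2u(z)-N_{x_l}|>r^{\kappa_1/2}$. The removed set has Lebesgue measure
$O(r^{\kappa_1/4})$, hence small $\rho$-measure, and $\rho(B_R^c)$ is small too. Every
remaining $z$ satisfies $|D^2u-D^2u(z)\leb|(B_{r/4}(z))\le Cr^{d+\kappa_1/2}$. Renaming
$r/4$ and decreasing the exponent proves the theorem.\qed

\section{The remainder for two electrons}\label{sec:two}

\subsection{Choice of the parameters}

Let $\kappa$ be given by Theorem~\ref{reg}, and set
\[
\beta=\frac\kappa{4(d+1)},\qquad h=r^{2+2\beta},\qquad\lambda=r^{-b},\qquad R=\lambda^{C_0}r .
\]
We first fix a large constant $C_0$. We then fix $b>0$ so small that all powers $\lambda^C$
below are at most $r^{-\beta/4}$.

Let $\Omega$ be the set of $x$ such that both $x$ and $Tx$ belong to
$A_{2R}\cap G_\lambda$. Then $\rho(\Omega^c)\le C\lambda^{-a}$. Tile $\R^d$ by cubes of side
$r$. In this section $Q$ always denotes a cube that meets $\Omega$. Pick
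$x_Q\in Q\cap\Omega$, and put $y_Q=Tx_Q$ and $z_Q=(x_Q,y_Q)$. We denote by
$\rho_Q,P_Q,L_Q,H_Q,\omega_Q$ the values at $x_Q$, and we set $T_Q(x)=y_Q+L_Q(x-x_Q)$. For
$C_0$ large, $T_Q(Q)\subset B_{R/2}(y_Q)$.

\begin{lemma}\label{cubes}
We have $\int_Q|\rho-\rho_Q|\le r^{1/2}\rho_Q|Q|$ and $|T-T_Q|\le r^{1+3\beta}$ a.e.\ on $Q$.
Moreover
\begin{gather}
\big|V(z)-\tfrac12(z-z_Q)\cdot H_Q(z-z_Q)\big|\le r^{2+3\beta}
\quad\text{on }B_R(x_Q)\times B_R(y_Q),\label{taylor}\\
\sum_Q\rho(Q)\,\omega_Q=2F_{ZPO}+O(\lambda^{-a/2}).\label{riemann}
\end{gather}
\end{lemma}

\begin{proof}
The first bound follows from \eqref{lip}. Let $x\in\{x_Q,y_Q\}$, and let $f$ be $u$ minus
its second order Taylor polynomial at $x$. Then $D^2f\le C\lambda\,\Id$. By the Poincar\'e
inequality, $R^{-d}\int_{B_{2R}(x)}|\nabla f-q|\le CR^{1+\kappa}$ for some $q$. Apply
\eqref{semi} with $s=R^{1+4\beta}$, and recall that $\nabla f(x)=0$. This gives
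$|\nabla f|\le C\lambda R^{1+4\beta}$ on $B_R(x)$. The bound on $T-T_Q$ and \eqref{taylor}
follow.

The mean of $|D^2u(x)-D^2u(x_Q)|$ over $Q$ is at most $r^{3\beta}$. So this difference is
at most $r^{2\beta}$ outside a subset of $Q$ of Lebesgue measure $r^\beta|Q|$. That subset
has $\rho$-measure at most $Cr^\beta\rho(Q)$. On the rest of $Q$, \eqref{H2} gives
$|\omega-\omega_Q|\le C|H-H_Q|^{1/2}\le\lambda^Cr^\beta$. The exceptional subsets, and the
cubes that miss $\Omega$, have total mass $O(\lambda^{-a})$. Since $\omega\in L^2(\rho)$ and
$\omega_Q\le\lambda^C$, we obtain \eqref{riemann}.
\end{proof}

Fix $\chi_Q\in C_c^\infty(Q;[0,1])$ equal to $1$ at distance greater than $r^{1+\beta/2}$
from $\partial Q$. We take it with $|\nabla\chi_Q|^2+|D^2\chi_Q|\le Cr^{-2-\beta}$. Note that
$h^2r^{-2-\beta}=r^{2+3\beta}=hr^\beta$.

\subsection{Lower bound}

\begin{proposition}\label{low2}
$\mathcal R_\eps(\rho)\ge-Ch\lambda^{-a/2}$.
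\end{proposition}

\begin{proof}
It suffices to consider $\mu\in\Pi_2(\rho)$ with $E_h(\mu)\le hF_{ZPO}$. Let $\zeta_Q$ be a
standard cutoff between $B_{R/2}(y_Q)$ and $B_R(y_Q)$. Put $f_Q=\chi_Q(x)\zeta_Q(y)$ and
$Y_Q=\sqrt{H_Q}(z-z_Q)$. Since $1-f_Q\ge0$, we have
$|\nabla f_Q|^2\le2\|D^2f_Q\|_\infty(1-f_Q)\le Cr^{-2-\beta}(1-f_Q^2)$.

The $f_Q$ have disjoint supports. Use \eqref{field} with $X=\sum_Qf_QY_Q$, apply
\eqref{taylor}, and complete the square as in Proposition~\ref{low1}. This gives
\begin{equation}\label{lowQ}
E_h(\mu)\ge\frac h2\sum_Q\omega_Q\int f_Q\,d\mu-Chr^\beta .
\end{equation}

We claim that $V(x,y)\ge r^2$ if $x\in Q$ and $|y-y_Q|>R/2$. We may assume
$|x-y|>\alpha$. Let $q=\nabla_xV_{ee}(x,y)-\nabla u(x_Q)$. Then $y=x+Y(\nabla u(x_Q)+q)$, and
$Y$ is $\lambda^C$-Lipschitz within distance $\lambda^{-C}$ of $\nabla u(x_Q)$. Hence
$|q|\ge\lambda^{-C}R$. By \eqref{lip},
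\[
0\le V(x-rq/|q|,y)\le V(x,y)-r|q|+C\lambda r^2 .
\]
The exponents here do not depend on $C_0$, so the claim holds for $C_0$ large.

Consequently $\sum_Q\mu\{x\in Q,\ |y-y_Q|>R/2\}\le E_h(\mu)/r^2\le Cr^{2\beta}$. Also
$\int\chi_Q\rho\ge(1-Cr^{\beta/2})\rho(Q)$. Now use \eqref{lowQ}, \eqref{riemann} and
$\omega_Q\le\lambda^C$.
\end{proof}

\subsection{Construction of the recovery sequence}

\begin{proposition}\label{up2}
$\mathcal R_\eps(\rho)\le Ch\lambda^{-a/4}$.
\end{proposition}

\begin{proof}
By \eqref{H2}, $\ker H_Q$ is the graph of $L_Q$. So there is a centred Gaussian probability
density $g_Q$ on $\R^d$ such that $g_Q(x-T_Q^{-1}y)$ is proportional to $g_{H_Q}(z-z_Q)$. Its
covariance is at most $\lambda^Ch$. With $\hat\rho=\min(\rho,\rho_Q)\mathbf 1_Q$, define
\[
m_Q(x,x')=\frac{\hat\rho(x)\hat\rho(x')}{\rho_Q}\,g_Q(x-x'),\qquad
m_Q'(x,x')=\rho_Q\,\chi_Q(x)^2\,g_Q(x-x').
\]
The measure $m_Q$ is symmetric, and its marginals are at most $\rho\mathbf 1_Q$. Adding a
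measure on the diagonal therefore completes $\sum_Qm_Q$ to a coupling $m$ of $\rho$ with
itself. Put
\[
\mu=(\mathrm{id}\times T)_\#m\in\Pi_2(\rho),\qquad
\mu'=\sum_Q(\mathrm{id}\times T_Q)_\#m_Q' .
\]
The plan $\mu$ is concentrated on $\{|x-y|\ge\alpha/2\}$.

For $x,x'\in Q$, Lemma~\ref{cubes} and \eqref{H2} give
\[
V(x,Tx')\le\tfrac12(x-x')\cdot P_Q(x-x')+\lambda^Cr^{2+3\beta}.
\]
The diagonal part of $m$ costs nothing, and $m_Q\le\hat\rho(x)g_Q(x-x')$. By \eqref{gauss}
and \eqref{riemann},
\[
\int V\,d\mu\le\frac h2F_{ZPO}+Ch\lambda^{-a/2}.
\]

On $Q\times\R^d$ we have $\nabla\log\mu'=2\nabla\log\chi_Q-\frac2h\sqrt{H_Q}(z-z_Q)$. The
second term has mean zero given $x$. Hence
\[
\frac{h^2}8I(\mu')\le\sum_Q\rho_Q|Q|\Big(\frac{h\omega_Q}4+Ch^2r^{-2-\beta}\Big)
\le\frac h2F_{ZPO}+Ch\lambda^{-a/2}.
\]

It remains to compare $\mu$ and $\mu'$. Both $m_Q$ and $m_Q'$ are within
$Cr^{\beta/2}\rho(Q)$ of $\rho_Q\mathbf 1_{Q\times Q}\,g_Q(x-x')$ in $L^1$. For $m_Q$ this
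follows from Lemma~\ref{cubes}. For $m_Q'$ it follows from the choice of $\chi_Q$ and from
$\sqrt h=r^{1+\beta}$. In particular, the diagonal part of $m$ has mass $O(\lambda^{-a})$.

Let $\sigma^2=h\lambda^{-a/4}$. If $|f|\le1$ and $|\nabla f|\le1/\sigma$, the bound on
$T-T_Q$ gives
\[
\Big|\int f\,d(\mu-\mu')\Big|\le C\lambda^{-a}+Cr^{\beta/2}+r^{1+3\beta}/\sigma\le C\lambda^{-a}.
\]
By Lemma~\ref{fisher}(c), $h^2I(\mu*K_\sigma)\le h^2I(\mu')+Ch\lambda^{-a/4}$. We conclude
with Lemma~\ref{smooth}.
\end{proof}

\section{Proof of Theorem~\ref{main} and Theorem~\ref{counter}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Part (i) follows from Propositions~\ref{low1}, \ref{up1} and \ref{radial}, since
$h^{6/5}=\eps^{3/5}$. Part (ii) follows from Propositions~\ref{low2} and \ref{up2}, since
$\lambda$ is a fixed negative power of $\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{counter}]
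We construct even densities on $\R$, supported in $\{1\le|x|\le5\}$. For $d\ge2$ we take
the radial densities that correspond to them in Section~\ref{sec:rad}. This correspondence
is linear, and it preserves the regularity of the square root.

\emph{Step 1: a family of densities.} Fix an even probability density $\rho_0$ with
$\sqrt{\rho_0}\in C_c^\infty$, positive exactly where $|x|\in(1,3)\cup(4,5)$. We require
$t_*=\int_{-\infty}^3\rho_0$ to be irrational. Then $\rho_0$ is positive at its quantiles
$t_*+j/N$ for $1\le j<N$.

Let $\varphi_0$ be a probability density with $\sqrt{\varphi_0}\in C_c^\infty(0,\frac12)$.
For $\tau\in\{0,\frac12,1\}$, extend
$\varphi_\tau=(1-\tau)\varphi_0+\tau\varphi_0(\cdot-\frac12)$ with period $1$. Then
\begin{equation}\label{sqrt2}
\int_0^1\sqrt{\varphi_{1/2}}=\sqrt2\int_0^1\sqrt{\varphi_0}=\sqrt2\int_0^1\sqrt{\varphi_1}.
\end{equation}
For $k\ge1$ let $L_k=2^{-k-1}$ and $I_k=(3+L_k,3+2L_k)$. Given integers $n_k\ge1$ and masses
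$0<M_k\le L_k^2$, put
\[
b_k^\tau(x)=\frac{M_k}{L_k}\,\varphi_\tau\Big(\frac{n_k(x-3)}{L_k}\Big)\mathbf 1_{I_k}(x).
\]
For a sequence $\boldsymbol\tau=(\tau_k)$ in $\{0,\frac12,1\}$, define
\[
\rho^{\boldsymbol\tau}(x)=\Big(1-2\sum_kM_k\Big)\rho_0(x)+\sum_kb_k^{\tau_k}(|x|).
\]
We assume $\sum_kM_k\le m_0$, with $m_0$ small depending on $\rho_0$ and $N$. Then,
whenever $Q_N(t)\in(3,4)$, the other points $Q_j(t)$ stay in a compact subset of
$\{\rho_0>0\}$. There they are smooth functions of $t$ and do not depend on
$\boldsymbol\tau$. The constants below depend only on $\rho_0,\varphi_0,N,d$.

\emph{Step 2: second differences.} Fix a large $k$ and all $\tau_l$ with $l\ne k$, and drop
the index $k$. We get three densities with $\rho^{1/2}=\frac12(\rho^0+\rho^1)$. For a
functional $F$, write
\[
\Delta F=\tfrac12F(\rho^0)+\tfrac12F(\rho^1)-F(\rho^{1/2}).
\]
By convexity, $\Delta F^\eps\ge0$. The three curves $\mathbf Q(t)$ differ only on $2N$
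disjoint intervals of length $M$. By periodicity and reflection, these intervals contribute
equally. Let $E$ be the one on which $Q_N(t)\in I$.

On $E$, the part of $V_{ee}$ that depends on $\tau$ is $f(Q_N(t),t)$, where
$f(x,t)=\sum_{j<N}|x-Q_j(t)|^{-1}$. Each of the $n$ periods of $b^\tau$ has length $L/n$. It
corresponds to an interval of $t$ of length $M/n$ that does not depend on $\tau$. On the
product of these two intervals,
\[
f(x,t)=f_1(x)+f_2(t)+O(LM/n^2).
\]
The integral of $f_1$ is affine in $\tau$, and that of $f_2$ is constant. Hence
\begin{equation}\label{dOT}
|\Delta F_{OT}|\le CM^2L/n^2 .
\end{equation}

By \eqref{H1}, on $E$ the matrix $H$ differs by $O(1)$ from the diagonal matrix with entries
$w''(|Q_N-Q_j|)\rho_j/\rho_N$ for $j<N$, and $0$ for $j=N$. Therefore
\[
\omega=\big(A+O(L)\big)\rho_N^{-1/2}+O(1),
\]
with a constant $A\in[c,C]$ that does not depend on $\tau$. Moreover
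\[
\int_E\rho_N^{-1/2}dt=\int_I\sqrt{b^\tau}\,dx=\sqrt{ML}\int_0^1\sqrt{\varphi_\tau}.
\]
By \eqref{sqrt2} and $M\le L^2$, for $k$ large we get
\begin{equation}\label{dZPO}
\Delta F_{ZPO}\le-c\sqrt{ML}.
\end{equation}
When $d\ge2$, \eqref{dOT} and \eqref{dZPO} remain true by \eqref{rad}. Indeed $\Theta$ is
bounded on $[1,5]^2$, so it contributes $O(M)$ to $\Delta F_{ZPO}$.

Define $\eps_k$ by $\sqrt{\eps_k}=M^{3/2}/n^2$. For $k$ large,
\[
\Delta\mathcal R_{\eps_k}\ge\frac{cM^2\sqrt L}{n^2}-\frac{CM^2L}{n^2}
\ge\frac{cM^2\sqrt L}{2n^2}.
\]
So at least one of the three choices of $\tau_k$ satisfies
\begin{equation}\label{big}
|\mathcal R_{\eps_k}(\rho^{\boldsymbol\tau})|\ge c\,M_k^2\sqrt{L_k}\,/n_k^2 .
\end{equation}

\emph{Step 3: choice of the sequences.} Pick the $\tau_k$ independently and uniformly at
random. The event \eqref{big} is Borel, because $F^\eps$ and $F_{OT}$ are lower
semicontinuous in $\boldsymbol\tau$ and $F_{ZPO}$ is an explicit integral. By Step 2, it has
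probability at least $1/3$ for each large $k$. With probability at least $1/3$, it then
occurs for infinitely many $k$. Fix such a sequence $\boldsymbol\tau$.

For $\rho^*$, take $n_k=1$. Take $M_k\le m_0L_k^{2k}$ so small that
$\vartheta(\eps_k)\le L_k$. Then $\sum_k(b_k^{\tau_k})^{1/2}$ converges in $C^\infty$. The
right-hand side of \eqref{big} equals $c\sqrt{L_k}\,\eps_k^{2/3}$.

For $\rho$, take $M_k=L_k^3/n_k^2$. Choose $n_k$ so large that $\sum_kM_k\le m_0$ and
$\vartheta(\eps_k)\le L_k^2$. The Fisher information of $b_k^{\tau_k}$ is at most
$CM_kn_k^2/L_k^2=CL_k$, so $\sqrt\rho\in H^1$. Now $\sqrt{\eps_k}=M_k^{5/2}/L_k^3$, and the
right-hand side of \eqref{big} equals $cL_k^{11/10}\eps_k^{3/5}$.

In both cases the ratio in the statement is unbounded along $\eps_k\to0$.
\end{proof}

\section*{Appendix: proof of Lemma~\ref{fisher}}

Write $K=K_\sigma$. By Cauchy--Schwarz,
\[
\frac{|\nabla(\mu*K)|^2}{\mu*K}\le\mu*\frac{|\nabla K|^2}K ,
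\]
and integrating gives (a).

For (b), consider a point $z$ with $z+\operatorname{supp}K\subset B$. There the derivative
may be put on $\mu$, and the left-hand side is at most $(|\nabla\mu|^2/\mu)*K$. At all other
points use the previous bound. It involves only the part of $\mu$ within distance $C\sigma$
of $\partial B$.

For (c), let $v=\nabla\log(\mu*K)$. By Jensen's inequality and the choice $k=\varphi^4$, we
have $\int|v|^4\,(\mu*K)\le C\sigma^{-4}$. Let $\ell=\delta^{-1/4}$ and
$\bar v=v\,\mathbf 1_{|v|\le\ell/\sigma}$. For a positive measure $m$ define
\[
\Lambda(m)=\int2\bar v\cdot\nabla(m*K)-|\bar v|^2(m*K)\le I(m*K)\le I(m).
\]
Then $I(\mu*K)\le\Lambda(\mu)+C\ell^{-2}\sigma^{-2}$. Moreover $\Lambda(m)=\int f\,dm$ for a
function with $|f|+\sigma|\nabla f|\le C\ell^2\sigma^{-2}$. Hence
$\Lambda(\mu)\le I(\mu')+C\ell^2\sigma^{-2}\delta$, which proves (c).\qed

\end{document}
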